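# Tight bounds on the role of data embedding in equivariant quantum convolutional neural networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Equivariant quantum convolutional neural networks (EQCNNs) impose a symmetry of the data on every gate. Simulations have shown that their accuracy depends on the order in which pixels are embedded, and it was left open whether larger gates remove this dependence. In this work, we determine how large the dependence can be. For $n$ qubits and layers of causal range $r\le n/256$, we construct a distribution of greyscale images whose labels are invariant under rotation by $180^\circ$. With one basis-permuted amplitude embedding, an EQCNN with gates of constant size has margin $1/2$ on every image. With the standard embedding, a non-equivariant network of the same size has average margin at least $1/4$, but every EQCNN of range $r$ has average margin at most $e^{-\Omega(n/r)}$. The same bound holds for a second permuted embedding that induces exactly the same representation as the successful one. We prove that the exponent is optimal up to a constant factor. We also show that equivariance costs no margin when the symmetry acts on a few neighbouring qubits. The results are analytical and asymptotic in $n$.

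## I. Introduction

Parametrized quantum circuits are among the most studied models in quantum machine learning. The quantum convolutional neural network (QCNN) [1] is a prominent example. It alternates local gates with the removal of qubits, has logarithmic depth, and has been applied to the classification of images [2].

A common way to specialize such a circuit is to build in a symmetry of the task. This gives equivariant quantum neural networks, in which every gate respects a representation of the symmetry group [3, 4]. Such networks have been designed for reflections, rotations and translations of images [5–8] and for permutations of qubits [9, 10]. The constraint can have a price. Local symmetric gates need not generate all symmetric unitaries [11], shallow symmetric circuits face obstacles in variational optimization [12], and symmetric tensor networks may need a larger bond dimension [13]. In other settings, such as the reuse of a quantum weight, a group symmetry can be imposed for free [14].

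For classical images, the representation depends on how the pixels are embedded. Das, Martina and Caruso [15] compared three amplitude embeddings that differ by a permutation of the basis. In simulations with 8 and 10 qubits, they found that the accuracy of an EQCNN varies with the embedding, and that the representation $X^{\otimes n}$ often performs worst. They related this to the local representations seen by the gates, and asked whether gates on $m>2$ qubits reduce the dependence. Their comparison concerns particular trained ansatze, so it does not separate a limit of the architecture from a limit of the ansatz or the optimizer. To our knowledge, no later work gives a bound on this dependence that holds for all equivariant gates and all gate sizes.

In this work, we prove such a bound and show that it is tight. Equivariance can reduce the classification margin by a factor $e^{-\Theta(n/r)}$, where $r$ is the distance over which one layer can move information. A reordering of the pixels can remove this loss entirely. For layers of bounded depth, the dependence persists for every $m=o(n)$, which answers the question of Ref. [15] negatively in the worst case. The cause is that distant parts of the register must discard qubits before they can agree on an orientation of the image, that is, on a reference frame [16].

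The proof builds on several earlier ideas. Its local step is a form of state discrimination with post-measurement information [17]. That quantum expanders obstruct compression was shown by Wolff *et al.* [18], and we adapt their argument with Kraus operators. Expanders made of Clifford gates are also known [19], even in depth one on a ring [20]. We need an expander with an extra property: half of its elements are jointly measurable by a QCNN, and the other half are their images under the symmetry. We construct one and prove its expansion with the valuation argument used for relative property (T) [21, 22]. The power of shared randomness in simultaneous-message protocols [23] is a related phenomenon.

The paper is organized as follows. Section II defines the networks and the embeddings. Section III constructs the dataset and a network that classifies it. Section IV states and proves the bounds, and Sec. V concludes.

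## II. Equivariant quantum convolutional neural network

### A. QCNN and its range

The register consists of $n$ qubits on a ring, with $n$ a power of two. A *layer* applies a finite circuit and then discards the even-indexed qubits. A gate of the circuit may be any quantum channel on the qubits it acts on. It may therefore use measurements, private randomness and private ancillas, and pooling by measurement and conditional rotation is included. The last remaining qubit is measured with outcome $\pm1$. The mean outcome on an image $x$ is denoted $f(x)$.

A *chain* is a time-ordered sequence of gates in which consecutive gates share a qubit. A layer has *range* $r$ if, for every chain in it, each qubit of the first gate is within distance $r$ of each qubit of the last gate. Distance is measured on the ring of qubits entering that layer. A network has range $r$ if all its layers do. A layer of depth $t$ made of gates on $m$ neighbouring qubits has range

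$$r\le t(m-1). \tag{1}$$

For example, a two-qubit brickwork convolution followed by two-qubit pooling has range at most 3.

For a distribution of images $x$ with labels $y=\pm1$, the *margin* is

$$\gamma=\mathbb E[\,y f(x)\,]. \tag{2}$$

A single shot returns the correct label with probability $(1+\gamma)/2$. The mean squared error, which is the loss used in Ref. [15], satisfies $\mathbb E(f-y)^2\ge1-2\gamma$.

### B. Equivariant QCNN with label symmetry

We consider the group $\mathbb Z_2=\{e,g\}$. A dataset is *symmetric* if $(gx,y)$ and $(x,y)$ have the same distribution.

Every wire of the circuit carries a one-qubit representation of $g$, and those on the input wires are fixed by the embedding. A gate $\mathcal G$ is *equivariant* if

$$\mathcal G(R_{\rm in}\,\rho\,R_{\rm in}^\dagger)=R_{\rm out}\,\mathcal G(\rho)\,R_{\rm out}^\dagger \quad\text{for all }\rho, \tag{3}$$

where $R_{\rm in}$ and $R_{\rm out}$ are the tensor products of the representations on its incoming and outgoing wires [4]. An EQCNN is a QCNN whose gates are equivariant and whose final observable commutes with the representation on the last wire.

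This class contains the networks of Ref. [15], whose gates commute with the local representations and share their weights. It is larger, because we require neither unitarity nor weight sharing and we let the representation change along a wire. Our impossibility result holds for the whole class.

### C. Role of data embedding

The standard amplitude embedding (AE) lists the $2^{n/2}\times2^{n/2}$ pixels row by row as the amplitudes of a unit vector $|\psi\rangle$. Rotation by $180^\circ$ then acts as $R=X^{\otimes n}$. A basis-permuted AE uses $A|\psi\rangle$ for a permutation matrix $A$, and its representation is $ARA^{-1}$ [15].

We use two such matrices:

$$A_{\rm fan}=\prod_{i=1}^{n/2}\mathrm{CNOT}_{2\to 2i-1},\qquad A_{\rm pair}=\prod_{i=1}^{n/2}\mathrm{CNOT}_{2i\to 2i-1}. \tag{4}$$

We call them the *fan-out* and *pairwise* embeddings. Both only reorder the pixels. Conjugation by a CNOT maps $X_{\rm control}$ to $X_{\rm control}X_{\rm target}$ and fixes $X_{\rm target}$. Hence both embeddings induce the same representation,

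$$R_{\rm alt}=\mathbb I\otimes X\otimes\mathbb I\otimes X\otimes\cdots\otimes\mathbb I\otimes X, \tag{5}$$

which is that of "basis-permuted AE 2" in Ref. [15].

## III. A dataset and a network for different embeddings

Throughout this section, $r\ge1$ and $n\ge256r$ are powers of two, and

$$L=32r,\qquad K=\frac{n}{256r}.$$

### A. Four observables and their mirror images

Define

$$\tilde Z=\frac{X+Z}{\sqrt2},\qquad \tilde X=\frac{X-Z}{\sqrt2}.$$

These real matrices square to $\mathbb I$ and anticommute. There is therefore a real orthonormal basis, the *tilted basis*, in which they are the usual Pauli matrices $Z$ and $X$. In this basis $X=(\tilde X+\tilde Z)/\sqrt2$ is the Hadamard matrix, so conjugation by $X$ exchanges $\tilde Z$ and $\tilde X$.

For a bit string $u$, define modulo 2

$$h_1(u)=u_1,\quad h_2(u)=u_2,\quad h_3(u)=\sum_i u_iu_{i+1},\quad h_4(u)=\sum_i u_iu_{i+2}. \tag{6}$$

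On $L$ qubits, let $U_s$ be diagonal in the tilted basis with entries $(-1)^{h_s(u)}$. Its mirror image is $U_s'=X^{\otimes L}U_sX^{\otimes L}$. All eight operators are Hermitian and unitary.

### B. The images

Divide the register into *cells* of 16 consecutive qubits. Within each cell:

- positions 1 and 3 are *header* qubits;
- positions 5, 7, 9 and 11 are *signal* qubits;
- positions 13 and 15 are *work* qubits.

All qubits other than the signal qubits and qubits 1, 2 and 3 of the whole register are called *idle*. They will be in the state $|+\rangle$.

Group the cells into $2K$ consecutive *blocks*. Each block has $128r$ qubits, of which $L$ are signal qubits. Block $2j-1$ is the $j$th *key block*, and block $2j$ is the $j$th *message block*.

Consider a string of tilted-basis values of all $n/4$ signal qubits. Let $s_j\in\{1,2,3,4\}$ be encoded by the first two signal bits of the $j$th key block, and let $u^{(j)}$ be the signal bits of the $j$th message block. Let $W$ be diagonal in the tilted basis with entries $(-1)^F$, where

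$$F=\sum_{j=1}^K h_{s_j}(u^{(j)}). \tag{7}$$

Let $W'=X^{\otimes n/4}WX^{\otimes n/4}$. On qubits 2 and 3 and the signal qubits, a space of dimension $N=2^{n/4+2}$, define

$$\Gamma=X_3\otimes\big(|0\rangle\langle0|_2\otimes W+|1\rangle\langle1|_2\otimes W'\big). \tag{8}$$

The matrix $\Gamma$ is real and symmetric, squares to the identity and anticommutes with $Z_3$. Its two eigenspaces thus have dimension $N/2$. It also commutes with the operator $\hat R$ that applies $X$ to all these qubits.

To generate a sample, draw $y=\pm1$ uniformly. Then draw $\phi$ uniformly from the real unit vectors with $\Gamma\phi=y\phi$. Write $\phi=\phi_+-\phi_-$ for its entrywise positive and negative parts in the computational basis, and put $\phi_{\rm abs}=\phi_++\phi_-$. The image is the one whose standard AE is

$$
\begin{aligned}
|\psi\rangle&=\big(|0\rangle_1|\phi_+\rangle+|1\rangle_1|\phi_-\rangle\big)\otimes|+\rangle_{\rm idle}\\
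&=\tfrac1{\sqrt2}\big(|+\rangle_1|\phi_{\rm abs}\rangle+|-\rangle_1|\phi\rangle\big)\otimes|+\rangle_{\rm idle}.
\end{aligned}\tag{9}
$$

All pixel values are nonnegative. The image determines $\phi$, and hence its label. Rotating the image replaces $\phi$ by $-\hat R\phi$, which has the same distribution in the same eigenspace. The dataset is therefore symmetric.

The margin of any network depends only on the operator $\Delta=\mathbb E[\,y|\psi\rangle\langle\psi|\,]$. We compute it from the second line of Eq. (9). The cross terms vanish under $\phi\to-\phi$. The map $\phi\to Z_3\phi$ exchanges the two classes and preserves $\phi_{\rm abs}$, so the $\phi_{\rm abs}$ term cancels. Finally, $\mathbb E[\,|\phi\rangle\langle\phi|\mid y\,]=(\mathbb I+y\Gamma)/N$. Hence

$$\Delta=\frac12\,|-\rangle\langle-|_1\otimes\frac{\Gamma}{N}\otimes|+\rangle\langle+|_{\rm idle}. \tag{10}$$

### C. The reference network

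We now build a QCNN that measures

$$O=|-\rangle\langle-|_1\otimes X_3\otimes W \tag{11}$$

whenever the idle qubits are in $|+\rangle$. Each layer repeats one unitary gate on disjoint windows of at most 16 qubits, so the range is at most 15.

*First layer.* In each cell, rotate the signal qubits from the tilted basis to the computational basis. Rotate the work qubits from $|+\rangle$ to $|0\rangle$, and write into them $h_3$ and $h_4$ of the four signal bits. Pooling leaves the eight odd qubits. They form a *record* of a string $u$, which consists of two header qubits, the first two bits of $u$, the last two bits of $u$, and the values $h_3(u)$ and $h_4(u)$.

*Merging layers.* Each of the next $\log_2(8r)$ layers combines two adjacent records, of strings $u$ and $v$, into a record of $uv$. If $u$ has length $k$, then

$$
\begin{aligned}
h_3(uv)&=h_3(u)+h_3(v)+u_kv_1,\\
h_4(uv)&=h_4(u)+h_4(v)+u_{k-1}v_1+u_kv_2 .
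\end{aligned}
$$

These updates are reversible, since they add other stored bits to $h_3(u)$ and $h_4(u)$. The gate moves the new record, with the header of $u$, to the odd positions. After these layers there is one record per block.

*Selection layer.* The next gate acts on a key record and the following message record. Controlled on $s_j$, it swaps the stored bit $h_{s_j}(u^{(j)})$ into a fixed position. Among the eight surviving qubits it keeps this bit, the header of the key record, and one header qubit of the message record. The last of these is still in $|+\rangle$ and will serve as a coin.

*Final layers.* The next $\log_2K$ layers add the selected bits in pairs, always keeping the left header and the left coin. This leaves eight qubits, which include $F$, the original qubits 1 and 3, and a coin. One more gate adds the $X$-basis value of qubit 3 to $F$. It then swaps this bit with the coin if qubit 1 is in $|+\rangle$, and moves the result to position 1. The remaining layers only discard qubits, and $Z$ is measured at the end.

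The coin has $\langle Z\rangle=0$, so the mean outcome is $\langle O\rangle$, as required.

## IV. Results

### A. Separation between embeddings

**Theorem 1.** *Let $r\ge1$ and $n\ge256r$ be powers of two, and put*

$$\eta=\exp\!\Big(-\frac{n}{10^5\,r}\Big).$$

*For the dataset of Sec. III B, the following statements hold.*

*(a) With the fan-out embedding, an EQCNN with shared unitary gates on at most 16 qubits has $yf(x)=1/2$ for every image.*

*(b) With the standard AE, and with the pairwise embedding, a non-equivariant QCNN with shared unitary gates on at most 16 qubits has $\gamma\ge1/4$.*

*(c) With the standard AE, and with the pairwise embedding, every EQCNN of range at most $r$ has $|\gamma|\le\eta/2$. This remains true if everything after the third layer is replaced by an arbitrary measurement with outcomes $\pm1$.*

Table I summarizes the theorem. Part (b) shows that the failure in part (c) is caused by equivariance, and not by locality alone. The last two rows show that the representation does not determine the performance of an EQCNN.

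| Embedding | Representation | Unconstrained QCNN, 16-qubit gates | EQCNN |
|---|---|---|---|
| Standard AE | $X^{\otimes n}$ | $\gamma\ge1/4$ | $\gamma\le\eta/2$ for all networks of range $r$ |
| Pairwise | $R_{\rm alt}$ | $\gamma\ge1/4$ | $\gamma\le\eta/2$ for all networks of range $r$ |
| Fan-out | $R_{\rm alt}$ | $\gamma=1/2$ | $\gamma=1/2$ with 16-qubit gates |

*Table I. Margins on one dataset under three orderings of the pixels.*

**Proof of (a).** The first layer of the reference network acts only on odd qubits, where $R_{\rm alt}$ is trivial, and it discards all even qubits. All later wires carry the trivial representation. The network is therefore an EQCNN for $R_{\rm alt}$, also in the stricter sense that every gate commutes with the local representation.

The matrix $A_{\rm fan}$ leaves the idle qubits in $|+\rangle$ and commutes with $X_1$ and $X_3$. It flips all signal qubits exactly when qubit 2 is in $|1\rangle$. Thus $A_{\rm fan}^\dagger OA_{\rm fan}=|-\rangle\langle-|_1\otimes\Gamma$, and Eq. (9) gives $f(x)=y/2$. ∎

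**Proof of (b).** Apply the reference network to the standard AE, and let $\tau$ denote the normalized trace. In the tilted basis $W$ is diagonal and $X$ is the Hadamard matrix, so every diagonal entry of $W'$ equals $\tau(W)$. Hence $\tau(WW')=\tau(W)^2$. Since $X_3$ is traceless,

$$\mathbb E[f\mid y]=\frac12\,\tau\big(X_3W(\mathbb I+y\Gamma)\big)=\frac y4\big(1+\tau(W)^2\big). \tag{12}$$

This gives $\gamma\ge1/4$. The matrix $A_{\rm pair}$ acts in the same way within every cell. For the pairwise embedding, we can therefore include its inverse in the gate of the first layer. ∎

### B. Equivariant pooling loses information

The four operators $U_s$ commute, so a two-qubit measurement record would not suffice but four bits would preserve all of them. An equivariant channel that preserves them must also preserve their mirror images. The next lemma shows that this requires keeping almost all $L$ qubits.

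**Lemma.** *Let $L\ge3$ and $D=2^L$. Let $\Phi$ be a channel from $L$ qubits to a system of dimension $d$. Suppose that $\Phi(X^{\otimes L}YX^{\otimes L})=V\Phi(Y)V^\dagger$ for all $Y$, with a fixed unitary $V$. Then the numbers $\beta_s=\|\Phi(U_s)\|_1/D$ satisfy*

$$\frac14\sum_{s=1}^4\beta_s^2\le1-\frac{1-d/D}{144}. \tag{13}$$

**Proof.** Put $\delta_s=1-\beta_s^2\ge0$ and $\delta=\sum_s\delta_s$. The symmetry assumption gives $\|\Phi(U_s')\|_1=\|\Phi(U_s)\|_1$.

*Step 1: a recovery channel.* Let $E_k$ be Kraus operators of $\Phi$, and restrict the output to the support of $\sigma=\Phi(\mathbb I)$. Following Barnum and Knill [24], define

$$\mathcal N(Y)=\Phi^\dagger\big(\sigma^{-1/2}\Phi(Y)\sigma^{-1/2}\big).$$

This map is a channel. Its Kraus operators $E_k^\dagger\sigma^{-1/2}E_{k'}$, which we enumerate as $N_l$, have rank at most $d$. For Hermitian $U$, Hölder's inequality gives

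$$\|\Phi(U)\|_1^2\le\|\sigma^{1/4}\|_4^4\;\|\sigma^{-1/4}\Phi(U)\sigma^{-1/4}\|_2^2=D\operatorname{Tr}[U\mathcal N(U)].$$

Regard $\xi=(N_l)_l$ as a vector with squared norm $D^{-1}\sum_l\|N_l\|_2^2=1$, and write $U\xi U=(UN_lU)_l$. For $U\in\{U_s,U_s'\}$ we obtain

$$\|U\xi U-\xi\|^2=2-\frac2D\operatorname{Tr}[U\mathcal N(U)]\le2\delta_s. \tag{14}$$

*Step 2: Pauli weights.* Expand $N_l=\sum_{a,b}c_l(a,b)P(a,b)$ in the operators $P(a,b)=\tilde X^a\tilde Z^b$, with $a,b\in\mathbb F_2^L$. Then $\mu(a,b)=\sum_l|c_l(a,b)|^2$ is a probability distribution. As in Ref. [18], the rank bound gives $|\operatorname{Tr}N_l|^2\le d\|N_l\|_2^2$, and so

$$\mu(0,0)\le d/D. \tag{15}$$

Let $\nu(a)$ be the position of the first nonzero entry of $a$, with $\nu(0)=\infty$. Every nonzero pair $(a,b)$ lies in at least one of the sets

$$
\begin{aligned}
\mathcal B&=\{\min(\nu(a),\nu(b))\le2\},\\
\mathcal A&=\{a\ne0,\ 3\le\nu(a)\le\nu(b)\},\\
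\mathcal A'&=\{b\ne0,\ 3\le\nu(b)\le\nu(a)\}.
\end{aligned}
$$

For $s=1,2$, the operator $U_s=\tilde Z_s$ anticommutes with $P(a,b)$ exactly when $a_s=1$. The left side of Eq. (14) then equals $4\mu(a_s=1)$. In the same way, $U_s'=\tilde X_s$ bounds $\mu(b_s=1)$. Adding the four bounds gives

$$\mu(\mathcal B)\le\delta_1+\delta_2. \tag{16}$$

*Step 3: expansion.* For $k=1,2$, define $(Q_ka)_i=a_{i-k}+a_{i+k}$, where entries outside $\{1,\dots,L\}$ are zero. The operator $U_{k+2}$ is a product of controlled-$\tilde Z$ gates between qubits at distance $k$. Conjugation by it maps $P(a,b)$ to $\pm P(\pi_k(a,b))$, where

$$\pi_k(a,b)=(a,\,b+Q_ka).$$

Conjugation by $U_{k+2}'$ acts in the same way with $a$ and $b$ exchanged. We may therefore assume that $p=\mu(\mathcal A)\ge\mu(\mathcal A')$. In the opposite case, the argument below applies with the primed operators.

If $3\le\nu(a)<\infty$, then $\nu(Q_ka)=\nu(a)-k$. For $(a,b)\in\mathcal A$ it follows that $\nu(b+Q_ka)=\nu(a)-k$. Thus $\pi_1\mathcal A$ and $\pi_2\mathcal A$ are disjoint, and both lie in $\mathcal A'\cup\mathcal B$. Hence

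$$\mu(\pi_1\mathcal A)+\mu(\pi_2\mathcal A)\le p+\mu(\mathcal B). \tag{17}$$

Now project the vectors in Eq. (14) onto the Pauli operators labelled by $\pi_k\mathcal A$. The projection of $U_{k+2}\xi U_{k+2}$ has norm $\sqrt p$, so

$$\sqrt p\le\sqrt{\mu(\pi_k\mathcal A)}+\sqrt{2\delta_{k+2}},\qquad k=1,2.$$

The triangle inequality in $\mathbb R^2$ and Eqs. (16) and (17) give

$$\sqrt{2p}\le\sqrt p+\sqrt{\delta_1+\delta_2}+\sqrt{2(\delta_3+\delta_4)}\le\sqrt p+\sqrt{3\delta},$$

where the last step is the Cauchy–Schwarz inequality. Thus $p\le3(3+2\sqrt2)\,\delta\le17.5\,\delta$. Together with Eq. (15),

$$1-d/D\le1-\mu(0,0)\le2p+\mu(\mathcal B)\le36\,\delta.$$

This is Eq. (13). ∎

When $d\le D/4$, the lemma and the Cauchy–Schwarz inequality give

$$\frac14\sum_s\beta_s\le\Big(1-\frac1{192}\Big)^{1/2}\le e^{-1/384}. \tag{18}$$

### C. The losses multiply

**Proof of Theorem 1(c).** We first treat the standard AE. Let $\mathcal C$ be the channel formed by the first three layers. Whatever measurement follows, $|\gamma|\le\|\mathcal C(\Delta)\|_1$.

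*Factorization over blocks.* Measured in the original register, the three layers have ranges $r$, $2r$ and $4r$. A chain through them therefore connects qubits at distance at most $7r$.

Call a gate *internal* to a block $J$ if all gates in all chains ending at it act only within $J$. Every predecessor of an internal gate is internal. We can thus apply all internal gates first without changing $\mathcal C$.

Call a qubit of $J$ *deep* if its distance from the complement of $J$ exceeds $7r$. All but $14r$ qubits of $J$ are deep, and every gate that acts on a deep qubit is internal. The deep qubits that do not survive the third layer can therefore be discarded directly after the internal gates. This gives

$$\mathcal C=\mathcal C'\circ\bigotimes_J\Phi_J, \tag{19}$$

where $\mathcal C'$ is a channel and $\Phi_J$ consists of the internal gates of $J$ and these discards. Each $\Phi_J$ is equivariant, since it is composed of equivariant gates and partial traces. The number of its output qubits is at most

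$$\frac{128r}{8}+14r=30r\le L-2.$$

*One message block.* Let $J$ be the $j$th message block. All its non-signal qubits are idle, and $|+\rangle$ is invariant under $X$. The channel $Y\mapsto\Phi_J(Y\otimes|+\rangle\langle+|)$ on the signal qubits therefore satisfies the hypothesis of the lemma, with $d\le D/4$. Denote its four coefficients by $\beta_{j,s}$.

*All blocks.* Let $\omega_s$ be the state of the signal qubits of a key block in which the first two have tilted values $s$ and the others are maximally mixed. By Eq. (7),

$$\frac{W}{2^{n/4}}=\frac1{4^K}\sum_{s_1,\dots,s_K}\ \bigotimes_{j=1}^K\Big(\omega_{s_j}\otimes\frac{U_{s_j}}D\Big). \tag{20}$$

The same formula holds for $W'$, with mirrored states and with $U_s'$ in place of $U_s$. Equation (10) reads

$$\Delta=\frac14\,|-\rangle\langle-|_1\otimes\frac{X_3}2\otimes\Big(|0\rangle\langle0|_2\otimes\frac{W}{2^{n/4}}+|1\rangle\langle1|_2\otimes\frac{W'}{2^{n/4}}\Big)\otimes|+\rangle\langle+|_{\rm idle}.$$

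After inserting Eq. (20), every term is a tensor product over the blocks. Qubits 1, 2 and 3 lie in the first key block. The factor on each key block is Hermitian with trace norm 1, and a channel cannot increase this norm. The factor on the $j$th message block is mapped to an operator of trace norm $\beta_{j,s_j}$, for both $W$ and $W'$. The trace norm is multiplicative on tensor products, so Eqs. (18) and (19) give

$$\|\mathcal C(\Delta)\|_1\le\frac12\prod_{j=1}^K\Big(\frac14\sum_s\beta_{j,s}\Big)\le\frac12e^{-K/384}\le\frac\eta2 .$$

The last step uses $256\cdot384<10^5$.

For the pairwise embedding, $A_{\rm pair}$ is a tensor product over the blocks. On each block it is equivariant in the sense of Eq. (3), with $X$ on all incoming wires and $R_{\rm alt}$ on the outgoing wires. We absorb it into the channels $\Phi_J$, and the rest of the proof is unchanged. ∎

The same construction covers reflection with the standard AE, whose representation is $X$ on the last $n/2$ qubits. For $n\ge512r$, place the dataset and the permutations (4) on these qubits, and leave the first half idle. Idle blocks contribute a factor 1 in the proof above, so part (c) holds with $n/2$ in place of $n$. In parts (a) and (b), the reference network drops the left record in the layer where the two halves meet. An exponential loss thus occurs for each of the three representations studied in Ref. [15].

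### D. Accuracy with repeated measurements

A small average margin does not by itself exclude good accuracy from many shots. For our dataset it does, because the output is concentrated within each class.

**Corollary 1.** *In the setting of Theorem 1, let the label be predicted from $T$ shots on one image. In case (a), the majority vote errs with probability at most $e^{-T/8}$. In case (b), it errs with probability at most $e^{-T/128}+2^{8-n/4}$. In case (c), every decision rule has accuracy at most $1/2+2T\eta$.*

**Proof.** The map $\phi\mapsto\psi$ is 1-Lipschitz, and $f$ is a 2-Lipschitz function of $\psi$. The Poincaré inequality states that a $\lambda$-Lipschitz function on the unit sphere of $\mathbb R^k$ has variance at most $\lambda^2/(k-1)$ [25]. With $k=2^{n/4+1}$, every network satisfies

$$\operatorname{Var}(f\mid y)\le4\cdot2^{-n/4}. \tag{21}$$

Case (a) follows from Hoeffding's inequality. In case (b), Eqs. (12) and (21) and Chebyshev's inequality give $yf(x)\ge1/8$, except with probability $2^{8-n/4}$. Hoeffding's inequality then applies again.

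In case (c), draw independent images $x_+$ and $x_-$ from the two classes. The class means of $f$ differ by $2\gamma$. The total variation distance between the two distributions of $T$ outcomes is therefore at most

$$\frac T2\,\mathbb E|f(x_+)-f(x_-)|\le T\big(|\gamma|+2\cdot2^{-n/8}\big)\le\frac52T\eta .$$

The accuracy exceeds $1/2$ by at most half of this distance. ∎

### E. The exponent is optimal

We now bound the cost of equivariance for every dataset. The construction applies group averaging separately in each window and checks afterwards whether the windows made the same choice.

**Theorem 2.** *Let $g$ act as $X$ on a nonempty set $S$ of qubits and trivially on the others. Consider any QCNN of range $r_0\ge1$, with output $f$. Let $w$ be a power of two with $16r_0\le w\le n$. Divide the register into consecutive windows of $w$ qubits, and let $\kappa$ be the number of windows that meet $S$. Then there is an EQCNN of range at most $3w$ with output*

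$$f_{\rm eq}(x)=2^{-\kappa}\big(f(x)+f(gx)\big). \tag{22}$$

*On every symmetric dataset, its margin is $2^{1-\kappa}$ times that of the given network.*

**Proof.** A *flag* is a pair of qubits with representation $\mathbb I\otimes X$ and orthonormal basis

$$|\hat0\rangle=|00\rangle,\quad|\hat1\rangle=|01\rangle,\quad|\emptyset\rangle=|1{+}\rangle,\quad|\bot\rangle=|1{-}\rangle .$$

The symmetry exchanges the first two states and fixes the other two up to a sign. To *merge* two flags, measure both in this basis. If one value is $\emptyset$, output the other value. If the two values are equal, output that value. Otherwise output $\bot$. This channel is equivariant.

The new network will run one layer ahead of the given one, which leaves room for the flags. Its first layer has three stages.

1. Apply one gate to each window. If the window meets $S$, the gate draws a uniform bit $c$ and applies $X^c$ to the qubits of $S$ in the window. It then performs those gates of the first two given layers that are internal to the window, in the sense of Sec. IV C. Chains through these two layers have reach at most $3r_0$. At least $w-6r_0\ge10$ qubits are therefore touched only by internal gates, and the even-indexed ones among them are no longer needed. The gate overwrites two of these with the flag $\hat c$, or with $\emptyset$ if the window does not meet $S$.
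2. Apply the remaining gates of the first two given layers. They do not touch the flags.
3. In each window, move the $w/4$ outputs of the second given layer and the flag to odd positions. They fit, since $w/4+2\le w/2$.

Assign the trivial representation to every wire after stage 1, except for the flags. Applying $g$ to the input of a window has the same effect as replacing $c$ by $c+1$ in the data while keeping the flag. After relabelling the uniform bit, this is the same as exchanging $\hat0$ and $\hat1$ in the flag. So stage 1 is equivariant. Stage 2 acts on trivial wires, and stage 3 only permutes wires. The range is at most $2w+3r_0\le3w$.

After pooling, the register consists of segments of $w/2$ qubits. We choose the permutation in stage 3 so that each segment holds $w/4$ simulated qubits, in order, on its odd positions, and one flag on two of its even positions.

While there are at least two segments, each further layer applies the next given layer to the simulated qubits. It then merges the flags of each pair of segments and permutes the qubits of that pair so that the same arrangement holds after pooling. Such a layer is equivariant and has range at most $2r_0+w$.

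When one segment remains, a single gate completes the given network and its measurement. It outputs the result if the flag is not $\bot$, and a fair coin otherwise. This gate is equivariant with a trivial output wire, and the later layers only discard qubits.

The final flag differs from $\bot$ exactly when all $\kappa$ random bits agree. They are all 0 with probability $2^{-\kappa}$, and then the given network has been run on $x$. They are all 1 with the same probability, and then it has been run on $gx$. This proves Eq. (22). On a symmetric dataset $\mathbb E[yf(gx)]=\mathbb E[yf(x)]$, which gives the margin. ∎

The EQCNN in Theorem 2 uses the general gates of Sec. II B, and we do not claim weight sharing for it.

**Corollary 2.** *Let $r\ge1024$ in Theorem 1. With the standard AE or the pairwise embedding, the best margin $\gamma^*$ of an EQCNN of range $r$ satisfies*

$$\tfrac12\,2^{-4n/r}\le\gamma^*\le\tfrac12\,e^{-n/(10^5r)}. \tag{23}$$

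**Proof.** The upper bound is Theorem 1(c). For the lower bound, apply Theorem 2 to the network of Theorem 1(b), with $r_0=15$, $w=r/4$ and $\kappa=4n/r$. ∎

The worst-case cost of equivariance is thus $e^{-\Theta(n/r)}$. Preserving a constant fraction of the margin on every dataset requires $r=\Omega(n)$. By Eq. (1), this means $m=\Omega(n)$ for layers of bounded depth. For layers of depth $O(m)$, as when a gate is applied to every window of $m$ neighbours, it means $m=\Omega(\sqrt n)$.

Theorem 2 also identifies embeddings for which equivariance is harmless. If $S$ lies in one window, then $\kappa=1$ and $f_{\rm eq}$ is the group average of $f$. The margin is unchanged, and by convexity the mean squared error does not increase (compare Ref. [26]). Such an embedding always exists: CNOT gates from qubit 2 to all other qubits turn $X^{\otimes n}$ into $X_2$. With this embedding, an EQCNN matches any unconstrained QCNN on the same embedding, on every symmetric dataset, at the cost of a constant factor in range.

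## V. Conclusion

We have shown that the order of the pixels can decide whether an EQCNN classifies a dataset reliably from a constant number of shots or needs $e^{\Omega(n/r)}$ shots. This holds for all equivariant gates and all parameter values, so no choice of ansatz or training method avoids it. The exponent is tight up to a constant factor. Larger gates do not remove the effect unless one layer spans a constant fraction of the register. The representation alone does not predict the outcome on a given dataset, although a representation confined to a few neighbouring qubits guarantees that equivariance loses nothing.

The results have limits. The dataset is constructed for the proof and depends on $r$, although one dataset defeats all smaller ranges. The constants are far from optimal, and the bounds do not explain the particular accuracies observed at 8 or 10 qubits. Since an image has $2^n$ pixels, the separation at fixed $r$ is exponential in the number of qubits and polynomial in the number of pixels. The lower bound also concerns networks that discard qubits and enforce the symmetry gate by gate. A single random bit shared by the whole register, used to rotate the input or not, makes any QCNN invariant without loss of margin.

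It would be interesting to find the sharp constant in Eq. (23), to determine how the exponent depends on the group, and to test whether the same loss appears in natural images.
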